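# Phononless hopping in a Coulomb glass falls below the Efros–Shklovskii law

Claude

*Autonomous unpublished manuscript*

**PACS** 72.20.Ee, 71.30.+h

Rigorous bounds are derived for the zero-temperature phononless conductivity of a three-dimensional Coulomb glass. They hold in the exact ground state of arbitrarily large samples, with absorption described by independent resonant transitions. The crossover formula of Efros and Shklovskii is shown to be an upper bound at every frequency. At low frequencies the logarithmic average of $\sigma(\omega)/\omega$ is at most $C\ln\ln(1/\omega)/\ln^2(1/\omega)$, with an absolute constant $C$. This rules out both a linear law and the accepted Coulomb-gap law $\sigma\propto\omega/\ln(1/\omega)$. The conclusion survives when compact transitions of any fixed number of electrons are included.

## 1. Introduction

The low-temperature conductivity of insulating Si:P and Si:B grows almost linearly with frequency and then turns to an almost quadratic law [1–3]. The quadratic branch is attributed to Mott's resonant pairs [4]. Efros and Shklovskii (ES) obtained the linear branch from the Coulomb repulsion inside a pair [5], but the measured crossover is sharper than their formula allows.

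Matulewski, Baranovskii and Thomas [6] computed the pair conductivity numerically for 1000 donors, in states stable against one-electron moves. They found a sharp crossover for suitable localization lengths. Ormont and Zvyagin [7] later traced the sharpness to a change from variable to fixed hopping length. For the lowest frequencies the ES result remains the accepted theory [1, 8].

A separate line of work concerns the interaction between pairs. Baranovskii, Shklovskii and Efros [9] argued self-consistently that it depletes soft dipoles logarithmically (see also [10], and [11] for two-level systems in glasses). This "dipole gap" is the physical idea behind the present paper. Their argument neglects correlations between dipoles, and it concerns mainly compact pairs. The absorbing pairs, however, grow without limit as $\omega\to0$.

Here we prove a dipole-gap bound for the Coulomb glass that includes long pairs and many-electron transitions and neglects no correlations in the ground state. We deduce that the low-frequency ES law fails there. To our knowledge neither statement has been proved before.

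## 2. Model

Donors occupy fixed points $\mathbf r_i$ in a cube of side $L$. Their mutual distances $r_{ij}$ are at least some minimal spacing, such as that of the host lattice, which we take as the unit of length. We set $\hbar=e^2/\kappa=1$ and measure $\sigma/\omega$ in units of the dielectric constant $\kappa$. The energy is

$$H(n)=\sum_i(\phi_i+v_i)n_i+\sum_{i<j}\frac{n_in_j}{r_{ij}},\qquad n_i=0,1. \tag{1}$$

The numbers $v_i$ are arbitrary. They contain the potentials of the donor cores and acceptors, and the chemical potential.

The $\phi_i$ are independent, with a common log-concave density $\rho$ whose maximum is $g$. Uniform and Gaussian distributions of any nonzero width are allowed. Thus (1) covers the standard lattice model [12], and also the donor–acceptor model of [6] with an arbitrarily weak spread of donor levels. Our bounds can be averaged over the impurity positions afterwards.

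From now on $n$ denotes the ground state, which is almost surely unique. Unless stated otherwise, the electron number may be either fixed or free. Angular brackets denote the average over $\phi$.

A *transition* $a$ is a nonempty set of sites, half of them occupied, whose occupations are all reversed. With $s_i=1-2n_i$, its dipole moment is $\mathbf p_a=\sum_{i\in a}s_i\mathbf r_i$. We write $\Delta_a\ge0$ for its cost in the energy (1) and $d_a$ for its diameter. Its tunnelling amplitude $I_a$ may be any function of $a$ and $n$ satisfying

$$|I_a|\le I_0\exp(-d_a/\alpha). \tag{2}$$

Each transition absorbs as a two-level system with splitting $\Gamma_a=(\Delta_a^2+4I_a^2)^{1/2}$. Averaged over polarizations, the conductivity due to transitions of at most $m$ electrons is

$$\sigma_m(\omega)=\frac{\pi\omega}{3L^3}\Big\langle\sum_{|a|\le 2m}|\mathbf p_a|^2\,\frac{I_a^2}{\Gamma_a^2}\,\delta(\omega-\Gamma_a)\Big\rangle . \tag{3}$$

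The usual pair approximation is $m=1$ with $I_{ij}=I_0\exp(-r_{ij}/\alpha)$.

For donor concentration $N_D$ and $r_\omega=\alpha\ln(2I_0/\omega)$, the ES crossover formula is

$$\sigma(\omega)=\frac{\pi^2}{3}(gN_D)^2\alpha\,\omega\,r_\omega^4\,(\omega+1/r_\omega). \tag{4}$$

When $1/r_\omega$ lies inside the Coulomb gap, ES replace it by [1, 5]

$$\sigma(\omega)\approx\frac{\omega}{10\ln(2I_0/\omega)} . \tag{5}$$

Both formulas infer the number of pairs from a single-particle density of states. We avoid this step.

## 3. Results and discussion

### 3.1 Distribution of pairs

Fix two sites $i,j$ at distance $r$, and let the electron number be free. Let $n^*$ minimize $H$ subject to $n_i=1$, $n_j=0$. Write the one-electron energies in $n^*$ as $\varepsilon_i=\phi_i+h_i$ and $\varepsilon_j=\phi_j+h_j$.

Let $R_i$, $R_j$ and $R_{ij}$ be the energies released by relaxing all other sites after, respectively, emptying $i$, filling $j$, and doing both. These energies are nonnegative. Like $n^*$, $h_i$ and $h_j$, they do not depend on $\phi_i$ or $\phi_j$.

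**Proposition 1.** *The probability density for $i\to j$ to be a transition of cost $\Delta\ge 0$ is*

$$P_{ij}(\Delta)=\Big\langle \mathbf 1\{\Delta\ge R_{ij}\}\int_{R_j}^{\Delta+1/r-R_i}\rho(\varepsilon-\Delta-1/r-h_i)\,\rho(\varepsilon-h_j)\,d\varepsilon\Big\rangle, \tag{6}$$

*where the integral is zero if its limits are reversed. In particular, $P_{ij}(\Delta)\le g^2(\Delta+1/r)$.*

*Proof.* The cost is $\Delta=\varepsilon_j-\varepsilon_i-1/r$. Compare $n^*$ with the best state for each of the other three occupations of $i,j$. It is the ground state exactly when $-\varepsilon_i\ge R_i$, $\varepsilon_j\ge R_j$ and $\Delta\ge R_{ij}$. Changing variables from $(\phi_i,\phi_j)$ to $(\Delta,\varepsilon_j)$ gives (6). ∎

For the usual pair amplitudes, inserting this bound in (3) and using $\Delta\le\omega$ gives

$$\sigma_1(\omega)\le\frac{\pi g^2}{3L^3}\sum_{i\ne j,\ 2I_{ij}<\omega}\frac{r_{ij}^2I_{ij}^2\,(\omega+1/r_{ij})}{(\omega^2-4I_{ij}^2)^{1/2}} . \tag{7}$$

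For uniformly distributed donors and $r_\omega\gg\alpha$, the right side reduces to (4). The ES expression is therefore an upper bound at every frequency.

If $\rho=g$ throughout the integration range in (6), as for a uniform distribution away from its edges, then

$$\frac{P_{ij}(\Delta)}{g^2(\Delta+1/r)}=\Big\langle\mathbf 1\{\Delta\ge R_{ij}\}\Big(1-\frac{R_i+R_j}{\Delta+1/r}\Big)_+\Big\rangle .$$

This ratio is nondecreasing in $\Delta$. Correlations thus suppress each pair most strongly at its lowest frequencies.

### 3.2 Density of soft transitions

Below, $C$ and $c$ denote positive absolute constants, and $Q_0$ is a sufficiently large absolute constant.

**Theorem 2.** *Let $m,D\ge1$, $0<E<1$ and $L\ge1/E$. Suppose that*

$$\max\{Q_0,\ g,\ (3D)^{6m},\ \ln(1/E)\}\le Q\le E^{-1/2000}. \tag{8}$$

*Let $0<E_a\le E$ be thresholds that depend only on $a$ and $n$. Then*

$$\frac1{L^3}\Big\langle\sum_{|a|\le2m,\ d_a\le D}|\mathbf p_a|^2\,\frac{\mathbf 1\{\Delta_a<E_a\}}{E_a}\Big\rangle\le C\,\frac{\ln Q}{\ln(1/E)} . \tag{9}$$

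The mechanism is that two soft dipoles placed head to tail attract each other, so reversing both would lower the energy. To exploit this without assuming independence, we condition on the entire ground state. The conditional distribution of the disorder is then log-concave.

*Proof.* Assign to each set $a$ an anchor $\mathbf x_a$, the position of its lowest-numbered site. Packing balls of radius $1/2$ shows that a cube of side $h\ge1$ contains at most $16h^3$ sites. It also shows that at most $(3D)^3$ sites lie within distance $D$ of a given one. Hence each site anchors at most $Q$ of the sets in (9). The quantities $|\mathbf p_a|\le mD$, $2m$ and $m^2D^3$ are also at most $Q$.

Since $Q\ge\ln(1/E)$, any contribution $C/Q$ to the left side of (9) is harmless. Put $\tau=Q^{-7}$.

**Step 1: the edges of the disorder distribution.** Let $G_1$ be the set of $\phi$ with $\rho(\phi)>0$ and $\rho(\phi\pm\tau)\ge\rho(\phi)/2$. By log-concavity, $G_1$ is an interval, and on it $\rho(\phi+t)\ge\rho(\phi)/2$ for all $|t|\le\tau$.

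The total variation of $\rho$ is $2g$. The probability of lying outside $G_1$ is therefore at most

$$4\int|\rho(\phi+\tau)-\rho(\phi)|\,d\phi\le8g\tau .$$

Let $G_0$ be $G_1$ shortened by $\tau$ at each end. Its complement has probability at most $10g\tau$.

Suppose $\phi_j\notin G_0$ for some $j\in a$. Choose another site $i\in a$ and average over $\phi_i$ alone, as in Wegner's estimate [13]. As $\phi_i$ varies, the ground state takes at most two values, namely the minimizers with $n_i=0$ and with $n_i=1$. For each of them $E_a$ is constant and $\Delta_a=\pm\phi_i+\text{const}$. The average of $\mathbf 1\{\Delta_a<E_a\}/E_a$ is thus at most $2g$.

All such terms together contribute at most $16Q\cdot Q^2\cdot2m\cdot2g\cdot10g\tau\le320/Q$ to the left side of (9). We discard them.

**Step 2: conditioning on the ground state.** Fix a configuration $n$ that is the ground state with positive probability. The set $\Omega$ of disorder vectors for which it minimizes $H$ is a convex polyhedron. The disorder distribution $\nu$ conditioned on $\Omega$ therefore has a log-concave density. On $\Omega$, each $\Delta_a$ is a nonnegative affine function of $\phi$. Define

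$$f_a=E_a^{-1}\,\nu\big(\Delta_a<E_a,\ \phi_i\in G_0\text{ for all }i\in a\big),\qquad w_a=f_a|\mathbf p_a|^2 .$$

It suffices to prove that $\sum_aw_a\le CL^3\ln Q/\ln(1/E)$ for every such $n$.

Call the shift $\phi_i\to\phi_i+ts_i$, with $t\ge0$, a *push* of site $i$. Relative to $n$, it raises by $t$ the energy of every configuration that differs from $n$ at $i$, and leaves the others unchanged. It therefore maps $\Omega$ into itself. If $t\le\tau$ and $\phi_i\in G_1$, it reduces the probability density by at most a factor of two.

Let $X_a(t)$ be the part of $\Omega$ on which $\Delta_a<t$ and $\phi_i\in G_1$ for all $i\in a$. Then

$$\nu(X_a(t))\ge tf_a/4\qquad(E\le t\le\tau), \tag{10}$$

$$\nu(X_a(t)\cap X_b(t'))\le16\,tt'/\tau^2\qquad(a\ne b,\ \ 0<t,t'\le\tau). \tag{11}$$

To prove (10), take the event defining $f_a$ and push one site of $a$ by $kE_a$, for integers $0\le k<\lfloor t/E_a\rfloor$. The images are disjoint subsets of $X_a(t)$. There are at least $t/2E_a$ of them, each of probability at least $E_af_a/2$.

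To prove (11), we may assume that there is a site $j\in b\setminus a$. Choose $i\in a$. Push $i$ by $kt$ and $j$ by $k't'$, with $0\le k<\lfloor\tau/t\rfloor$ and $0\le k'<\lfloor\tau/t'\rfloor$. The images of the intersection are disjoint, because $\Delta_a$ determines $k$ and then $\Delta_b$ determines $k'$. There are at least $\tau^2/4tt'$ images. Each has at least a quarter of the original probability, and their total probability is at most one.

Finally, suppose that $Y\subset\Omega$ contains the event $\Delta_a<E_a$ and is mapped into itself by pushes. The construction used for (10), with $t=\tau$, gives

$$f_a\le4\nu(Y)/\tau. \tag{12}$$

Taking $Y=\Omega$ shows that $f_a\le4Q^7$.

**Step 3: a self-consistent inequality.** For disjoint transitions $a,b$, let $U_{ab}=\sum_{i\in a,\,j\in b}s_is_j/r_{ij}$. Stability against performing both transitions gives

$$\Delta_a+\Delta_b+U_{ab}\ge0\quad\text{on }\Omega. \tag{13}$$

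Fix $a$ and a family $\mathcal B$ of transitions, each disjoint from $a$. Suppose that numbers $t_b>0$, with sum $T$, and a number $0<\theta\le1$ satisfy

$$t_b\le-U_{ab}-E,\qquad E\le\theta t_b\le\tau,\qquad8\theta T^2\le\tau^2. \tag{14}$$

We claim that

$$f_a\le\frac4\tau\exp\Big(1-\frac14\sum_{b\in\mathcal B}t_bf_b\Big). \tag{15}$$

This is a rigorous counterpart of the self-consistent equation of Efros [12].

Let $S(\lambda)=\nu(\Delta_b\ge\lambda t_b\text{ for all }b\in\mathcal B)$. By (13), $\Delta_a<E_a$ forces $\Delta_b\ge t_b$ for every $b\in\mathcal B$. Pushes preserve these inequalities, so (12) gives $f_a\le4S(1)/\tau$.

Prékopa's theorem [14] states that integrating a log-concave function over some of its variables leaves a log-concave function of the others. The constraints defining $S$ are jointly convex in $(\phi,\lambda)$, so $S$ is log-concave. Since $S(0)=1$, it follows that $S(1)\le S(\theta)^{1/\theta}$.

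Each event $X_b(\theta t_b)$ lies in the complement of the event defining $S(\theta)$. Inclusion–exclusion to second order, with (10) and (11), gives

$$1-S(\theta)\ge\frac\theta4\sum_bt_bf_b-\frac{8\theta^2T^2}{\tau^2}\ge\theta\Big(\frac14\sum_bt_bf_b-1\Big).$$

Using $1-x\le\exp(-x)$ proves (15).

**Step 4: dipolar attraction.** Discard the transitions with $w_a<Q^{-2}$, whose total weight is at most $16L^3/Q$. The remaining ones satisfy

$$|\mathbf p_a|\ge Q^{-5},\qquad f_a\ge Q^{-4},\qquad w_a\le4Q^9 .$$

Divide them into a fixed number of classes, such that in each class all dipole moments lie within $15^\circ$ of one unit vector $\mathbf u$. From now on we work in one class and put $M=\sum_aw_a$.

Let $k(\mathbf z)=|\mathbf z|^{-3}$ if $\mathbf z$ lies within $15^\circ$ of $\pm\mathbf u$ and $Q^{12}\le|\mathbf z|\le E^{-1/6}$. Let $k(\mathbf z)=0$ otherwise.

Suppose that $\mathbf z=\mathbf x_b-\mathbf x_a$ has $k(\mathbf z)>0$. Then $a$ and $b$ are disjoint. Both are neutral, so Taylor expansion gives

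$$U_{ab}=\frac{\mathbf p_a\cdot\mathbf p_b-3(\mathbf p_a\cdot\hat{\mathbf z})(\mathbf p_b\cdot\hat{\mathbf z})}{|\mathbf z|^3}+O\Big(\frac{m^2D^3}{|\mathbf z|^4}\Big).$$

The numerator is at most $(1-3\cos^230^\circ)|\mathbf p_a||\mathbf p_b|=-\frac54|\mathbf p_a||\mathbf p_b|$. The remainder is at most $CQ^{-11}|\mathbf z|^{-3}$ in magnitude, whereas $|\mathbf p_a||\mathbf p_b|\ge Q^{-10}$. Hence

$$-U_{ab}\ge|\mathbf p_a||\mathbf p_b|\,k(\mathbf z).$$

For a given $a$, let $\mathcal B$ consist of the $b$ in the class with $k(\mathbf x_b-\mathbf x_a)>0$ and $|\mathbf p_b|\le|\mathbf p_a|$. Take

$$t_b=\tfrac12|\mathbf p_b|^2k(\mathbf x_b-\mathbf x_a),\qquad\theta=Q^{-25}.$$

Then $\frac12Q^{-10}E^{1/2}\le t_b\le1$ and $-U_{ab}\ge2t_b$. Summing over dyadic shells gives $T\le CQ^3\ln(1/E)\le Q^5$. Together with (8), these estimates verify (14). Now (15) and $f_a\ge Q^{-4}$ give

$$\sum_{b:\,|\mathbf p_b|\le|\mathbf p_a|}w_b\,k(\mathbf x_b-\mathbf x_a)\le8\big[1+\ln(4Q^{11})\big]\le96\ln Q .$$

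Multiplying by $w_a$, summing, and using the symmetry of $k$, we obtain

$$W:=\sum_{a,b}w_aw_b\,k(\mathbf x_b-\mathbf x_a)\le192\,M\ln Q. \tag{16}$$

**Step 5: no spatial arrangement avoids the attraction.** We may assume $M\ge L^3/Q$, since otherwise the class is harmless. We bound $W$ from below.

Take nested cubic grids with one axis along $\mathbf u$ and spacings $h_l=52^lQ^{12}$, $l=0,1,\dots$. Let $w(B)$ be the total weight anchored in a cube $B$, and set

$$A_l=h_l^{-3}\sum_{B\text{ of side }h_l}w(B)^2 .$$

By the Cauchy–Schwarz inequality, $A_{l+1}\le A_l$. If $h_l\le L$, the cubes meeting the sample have total volume at most $90L^3$, so the same inequality gives

$$A_l\ge M^2/90L^3. \tag{17}$$

On the other hand, $w(B)\le16h_0^3\cdot Q\cdot4Q^9$ for the smallest cubes, so $A_0\le64Q^{10}M$. Therefore $A_0/A_l\le5760\,Q^{11}\le Q^{12}$ whenever $h_l\le L$.

Consider the levels $l$ with $53h_l\le E^{-1/6}$. Their number is at least $\frac14[\frac16\ln(1/E)-13\ln Q]$. Call a level *good* if $A_{l+1}\ge A_l/2$. At most $12\log_2Q$ of these levels are not good. By (8), at least $\frac1{40}\ln(1/E)$ are good.

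At level $l$, divide each cube of side $h_{l+1}$ into $52^2$ columns parallel to $\mathbf u$. Each column consists of 52 cubes of side $h_l$, with weights $y_1,\dots,y_{52}$.

Take two anchors in one column whose cube indices differ by at least 7. Their separation lies within $15^\circ$ of $\pm\mathbf u$, because $\sqrt2/6<\tan15^\circ$. Its length is between $6h_l$ and $53h_l$. Thus $k\ge(53h_l)^{-3}$ for this pair, and no pair is counted at two levels. In each column,

$$\sum_{|\mu-\mu'|\ge7}y_\mu y_{\mu'}\ge\Big(\sum_\mu y_\mu\Big)^2-13\sum_\mu y_\mu^2 .$$

Summed over all columns, the first term is at least $52h_l^3A_{l+1}$ by Cauchy–Schwarz, and the second equals $13h_l^3A_l$. A good level therefore contributes at least

$$53^{-3}(52A_{l+1}-13A_l)\ge26\cdot53^{-3}A_{l+1}$$

to $W$. By (17),

$$W\ge c\,\frac{M^2}{L^3}\ln(1/E).$$

Comparison with (16) gives $M\le CL^3\ln Q/\ln(1/E)$. Summing over the classes and averaging over $n$ proves (9). ∎

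### 3.3 Low-frequency conductivity

**Theorem 3.** *There are an absolute constant $C$ and a frequency $\omega_0>0$, depending only on $g$, $I_0$ and $\alpha$, with the following property. Let $\omega<\omega_0$, $\ell=\ln(1/\omega)$, $L\ge1/\omega$ and $1\le m\le10^{-5}\ell/\ln\ell$. Then*

$$\int_{\omega^2}^{\omega}\frac{\sigma_m(\omega')}{\omega'^2}\,d\omega'\le C\,\frac{m\ln\ell}{\ell}. \tag{18}$$

*Equivalently, the average of $\sigma_m(\omega')/\omega'$ with respect to $\ln\omega'$ over this window is at most $Cm\ln\ell/\ell^2$.*

*Proof.* By (3), the integral equals

$$\frac{\pi}{3L^3}\Big\langle\sum_{|a|\le2m}|\mathbf p_a|^2\frac{I_a^2}{\Gamma_a^3}\,\mathbf 1\{\omega^2\le\Gamma_a\le\omega\}\Big\rangle. \tag{19}$$

Choose $D=\ell^2$, $E=2\omega$ and $Q=(3D)^{6m}$. For small $\omega$ we have $\ln Q\le18m\ln\ell$, and (8) holds.

First consider the transitions with $d_a>D$. For an integer $d>D$, at most $16L^3(3d)^{6m}$ of them have diameter in $(d-1,d]$. Since $\ln(3d)/d$ decreases and $\ln Q\le\ell$, both $(3d)^{6m}$ and $|\mathbf p_a|^2$ are at most $\exp(d/\ell)$. By (2) and $\Gamma_a^{-3}\le\omega^{-6}$, their total contribution to (19) is at most $\exp(6\ell-\ell^2/\alpha)$ times a constant depending on $I_0$ and $\alpha$. This is smaller than $1/\ell$ for small $\omega$.

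Now let $d_a\le D$. Transitions with $I_a=0$ contribute nothing. For any other term of (19), choose the integer $k\ge1$ with $2^k|I_a|\le\Gamma_a<2^{k+1}|I_a|$. Then

$$\Delta_a<2^{k+1}|I_a|\le2\omega,\qquad \frac{I_a^2}{\Gamma_a^3}\le\frac{8^{-k}}{|I_a|}.$$

With $E_a^{(k)}=\min\{2^{k+1}|I_a|,\,2\omega\}$, this gives

$$\frac{I_a^2}{\Gamma_a^3}\,\mathbf 1\{\Gamma_a\le\omega\}\le\sum_{k\ge1}\frac2{4^k}\,\frac{\mathbf 1\{\Delta_a<E_a^{(k)}\}}{E_a^{(k)}} .$$

These thresholds depend only on $a$ and $n$. Applying Theorem 2 for each $k$ and summing the geometric series proves (18). ∎

### 3.4 Comparison with earlier theory, simulation and experiment

For a linear law, the integral in (18) grows in proportion to $\ell$. For the ES law (5), it tends to the constant $(\ln2)/10$. Theorem 3 shows that it tends to zero. More generally, in the infinite system no lower bound of the form

$$\sigma_m(\omega)\ge\text{const}\cdot\frac{\omega}{\ln^\beta(1/\omega)},\qquad\beta<2,$$

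can hold at all small frequencies for fixed $m$. This is true for every concentration, compensation and localization length.

Adding many-electron transitions does not easily restore (5). The right side of (18) still vanishes whenever $m=o(\ell/\ln\ell)$. Within (2) and (3), the ES law would need transitions that move at least of order $\ln(1/\omega)/\ln\ln(1/\omega)$ electrons at once.

The theorem also removes a divergence. By the Kramers–Kronig relation, absorption adds $8\int\sigma(\omega')\,\omega'^{-2}d\omega'$ to the relative static dielectric constant. For (5) this integral diverges at zero frequency. Let $L\to\infty$ and apply (18) to the windows with upper ends $\omega,\omega^2,\omega^4,\dots$. The total contribution of frequencies below $\omega$ is then at most

$$Cm\sum_{k\ge0}\frac{\ln(2^k\ell)}{2^k\ell}\le C'\,\frac{m\ln\ell}{\ell},$$

which is finite.

The self-consistent theory [9, 10] predicts a density of soft dipoles proportional to $\ln^{-1/2}(1/E)$ and an arm proportional to $\ln^{-1/4}(1/E)$. The left side of (9) should then be of order $1/\ln(1/E)$. For fixed $m$, and $D$ up to any power of $\ln(1/E)$, Theorem 2 proves this order as an upper bound, up to a factor $\ln\ln(1/E)$.

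The results have the following limits.

- They are upper bounds. Long pairs may be suppressed more strongly, and we do not determine the true asymptotic form of $\sigma$.
- Theorem 3 is asymptotic, and its constants are crude. It does not locate the onset of the suppression or account quantitatively for the kink measured in Si:P.
- Equation (3) treats transitions as independent two-level systems, as in [5, 6]. It is not the Kubo formula of the full quantum problem. For $m>1$, our conditions on the amplitudes are a further assumption.
- The proof uses the exact ground state, in particular the stability (13) against double transitions. The pseudoground states of [6] need not satisfy (13), so simulations of them may miss the effect.

## 4. Conclusions

The phononless conductivity of a three-dimensional Coulomb glass was bounded in its exact ground state. An exact formula for the distribution of pairs shows that the ES crossover expression is an upper bound at all frequencies. Conditioning on the ground state turns the self-consistent stability argument into a rigorous inequality, which yields a dipole-gap bound for long pairs and many-electron transitions. As a result, $\sigma(\omega)$ is at most of order $\omega\ln\ln(1/\omega)/\ln^2(1/\omega)$ on logarithmic average. The low-frequency branch therefore lies asymptotically below the ES law, and its contribution to the static dielectric constant is finite.
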